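\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\def\alabel{\upshape({\itshape \alph*\,})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\let\rho=\varrho
\let\phi=\varphi
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\cS{\mathcal S}
\def\cE{\mathcal E}
\def\bK{\mathbf K}

\begin{document}
\title{The spectrum of relative Tur\'an densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which real numbers are relative Tur\'an densities of ordered
graphs: they are the numbers $1-1/w$, where $w$ is a finite sum of harmonic
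means $2pq/(p+q)$ of positive integers. We also determine which of them occur
for each chromatic number.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ordered graphs}
By the theorem of Erd\H{o}s, Stone, and Simonovits~\cite{ErSi66, ErSt46}, the
Tur\'an densities of graphs are the numbers $1-1/w$ with $w$ a positive
integer. Pach and Tardos~\cite{PT06} proved that exactly the same numbers arise
for {\it ordered} graphs, whose vertex sets carry a linear order that copies
have to respect.

New values appear when the host graph is allowed to vary. For an ordered
graph $F$ with at least one edge, Reiher, R\"odl, Sales, and
Schacht~\cite{RRSS} defined the {\it relative Tur\'an density}~$\rho(F)$ as the
largest proportion of edges that can be retained in every ordered graph while
destroying all copies of $F$. Without orderings this would just be the Tur\'an
density. Extending a result of Arman, R\"odl, and Sales~\cite{ARS}, they showed
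that the monotone path with $q$ edges has relative Tur\'an density
$\frac{q-1}{2q}$, half of its ordered Tur\'an density. Further examples were
studied by King, Lidick\'y, Ouyang, Pfender, Wang, and Xiang~\cite{KLOPWX} and
by Chen~\cite{Ch}.

\subsection{Palettes}
Our digraphs are finite and have no loops, but they may have antiparallel
arcs. We write $A(D)$ for the set of arcs of $D$, and $D\to D'$ if there is a
homomorphism from $D$ to $D'$. The {\it Lagrangian} $\lambda(D)$ of a nonempty
digraph is the maximum of $\sum_{(x,y)\in A(D)}\xi_x\xi_y$ over all probability
vectors $\xi$ on $V(D)$. Directing each edge of an ordered graph $F$ towards
its larger vertex gives an acyclic digraph $\vec F$, and $D$ is called a
{\it palette} for $F$ if $\vec F\not\to D$. Brada\v{c}, Gishboliner,
Illingworth, Janzer, Ranganathan, Versteegen, and Williams~\cite{BGIJRVW}
proved the following. (A closely related measure-theoretic question was treated
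by Fremlin and Talagrand~\cite{FT85}.)

\begin{thm}[\cite{BGIJRVW}]\label{thm:pal}
For every ordered graph $F$ with at least one edge, $\rho(F)$ is the supremum
of $\lambda(D)$ over all nonempty palettes $D$ for $F$.
\end{thm}

They deduced that $\rho(F)$ is rational and computable, and singled out the
determination of the {\it spectrum}, i.e., the set of all values of $\rho$, as
a key remaining question~\cite[Problem~1.10]{BGIJRVW}. They proved that the
values below $\frac12$ are those of the monotone paths. They also announced
that the values in $[\frac12,\frac23)$ are the numbers $\frac{2b}{3b+1}$ with
$b\ge1$ and possibly~$\frac7{12}$, and that the three smallest accumulation
points are $\frac12$, $\frac23$, and $\frac7{10}$.

\subsection{The spectrum}
We solve this problem completely. For positive integers $p$ and $q$ let
\[
	h(p,q)=\frac{2pq}{p+q}
\]
be their harmonic mean, and let $\cS$ be the set of all sums of one or more
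such numbers, with repetitions allowed.

\begin{thm}\label{thm:main}
A real number is the relative Tur\'an density of an ordered graph if and only
if it equals $1-1/w$ for some $w\in\cS$.
\end{thm}

The classical Tur\'an densities come from sums all of whose terms are
$h(1,1)=1$, and the monotone paths come from the single terms $h(1,q)$. In the
classical setting $w$ equals $\chi(F)-1$, where $\chi$ is the usual chromatic
number. Our next result says exactly what remains of this relation.

\begin{thm}\label{thm:chi}
Let $k\ge2$. The relative Tur\'an densities of the ordered graphs $F$ with
$\chi(F)=k$ are precisely the numbers $1-1/w$, where
\begin{equation}\label{eq:chi}
	w=\sum_{i=1}^t h(p_i,q_i)
	\qquad\text{and}\qquad
	\sum_{i=1}^t p_i\le k-1\le w
\end{equation}
for some $t\ge1$ and some integers $1\le p_i\le q_i$.
\end{thm}

As $h(p,q)\ge p$ whenever $p\le q$, every $w\in\cS$ satisfies~\eqref{eq:chi}
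with $k=\lfloor w\rfloor+1$. Thus Theorem~\ref{thm:chi} implies
Theorem~\ref{thm:main}. For instance, the relative Tur\'an densities of
$3$-chromatic ordered graphs are the numbers
\[
	1-\frac{(a+1)(b+1)}{2(2ab+a+b)}\quad (a,b\ge1)
	\qquad\text{and}\qquad
	\frac34-\frac1{2q}\quad(q\ge2)\,.
\]
The case $q=3$ shows that $\frac7{12}$ does occur. We can also read off all
accumulation points.

\begin{cor}\label{cor:type}
The spectrum is closed in $[0,1)$ and well-ordered of order type
$\omega^\omega$. For $w\ge1$, the number $1-1/w$ is an accumulation point of
the spectrum if and only if $w-2\in\cS\cup\{0\}$.
\end{cor}

That no values other than those in~\eqref{eq:chi} occur is shown in
\S\ref{sec:dense}. This direction belongs to the theory of dense digraphs
developed by Brown, Erd\H{o}s, and Simonovits~\cite{BES73, BES85} and by
Sidorenko~\cite{Si93}. In particular, the Lagrangians of digraphs have long
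been known to be well-ordered; see also Horn, La Fleur, and R\"odl~\cite{HLR}
for spectral arguments and questions on order types. We give a short proof of
the explicit form we need.

Our main contribution is the converse. Given $w$, we need a {\it single}
digraph that maps to every digraph of Lagrangian larger than $1-1/w$, but fails
to map to some digraph of Lagrangian exactly $1-1/w$. This amounts to proving
that a categorical product does not map to a given target, and so it is a
problem of Hedetniemi type. Such statements are often false, even when the
target is complete, as Poljak and R\"odl~\cite{PR81} showed for digraphs and
Shitov~\cite{Sh19} for graphs. Moreover, a product can have a smaller
Lagrangian than each of its factors: the two tournaments on three vertices have
Lagrangian $\frac13$, while their product has Lagrangian~$\frac14$. In
\S\ref{sec:prod} we introduce a class of targets for which the required
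statement does hold, and in \S\ref{sec:constr} we show that this class realises
every value.

\section{Dense digraphs}
\label{sec:dense}

For a nonempty digraph $D$ we put $w(D)=1/(1-\lambda(D))$, and for the digraph
without vertices we put $w(D)=0$. Given $x,y\in V(D)$, let $M_D(x,y)$ count
how many of $(x,y)$ and $(y,x)$ are {\it not} arcs, with $M_D(x,x)=2$. A
{\it weighting} of $D$ is a function $\mu\colon V(D)\to\RR_{\ge0}$, and we
write $\mu(U)=\sum_{x\in U}\mu(x)$. For every probability vector $\xi$ we have
$\frac12\xi^{\mathsf T}M_D\xi=1-\sum_{(x,y)\in A(D)}\xi_x\xi_y$. Writing
$\mu=s\xi$ and optimising over $s\ge0$ we obtain
\begin{equation}\label{eq:w}
	w(D)=\max_\mu Q_D(\mu)\,,
	\qquad\text{where}\qquad
	Q_D(\mu)=2\mu(V(D))-\tfrac12\mu^{\mathsf T}M_D\,\mu
\end{equation}
and $\mu$ ranges over all weightings.

Two vertices are {\it doubly joined} if both arcs between them are present. The
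{\it join} of disjoint digraphs arises by doubly joining any two vertices that
belong to different ones. We denote the join of $k$ single vertices by $\bK_k$;
it has $w(\bK_k)=k$.

\begin{lemma}\label{lem:basic}
The parameter $w$ has the following properties.
\begin{enumerate}[label=\alabel]
\item\label{it:test} If a weighting $\tau$ of $D$ satisfies
	$(M_D\tau)(x)\le2$ whenever $\tau(x)>0$, then $w(D)\ge\tau(V(D))$.
\item\label{it:mono} If $\psi$ is a homomorphism from $D$ to $D'$, then
	$M_{D'}(\psi(x),\psi(y))\le M_D(x,y)$ for all $x,y\in V(D)$, and
	$w(D)\le w(D')$.
\item\label{it:join} It is additive under joins.
\end{enumerate}
\end{lemma}

\begin{proof}
In~\ref{it:test} we have $Q_D(\tau)\ge\tau(V(D))$. The first assertion
of~\ref{it:mono} holds because arcs are mapped to arcs. It implies that pushing
a weighting forward along $\psi$ does not decrease~$Q$. Finally, the matrix of
a join is block diagonal, which gives~\ref{it:join}.
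\end{proof}

A nonempty digraph $D$ is {\it dense} if $w(D-x)<w(D)$ for every vertex $x$.
Every nonempty digraph has a dense induced subdigraph with the same value
of~$w$. Let $B(D)$ be the graph on $V(D)$ whose edges are the pairs spanning
exactly one arc. The notation $N(x)$ always refers to the neighbourhood of $x$
in this graph, and $N[x]=N(x)\cup\{x\}$.

\begin{lemma}\label{lem:dense}
If $D$ is dense, then $M_D$ is positive definite, any two distinct vertices are
adjacent in $B(D)$ or doubly joined, and $B(D)$ has no induced even cycle.
Moreover, there is a unique weighting $\mu$ satisfying
\begin{equation}\label{eq:KKT}
	(M_D\mu)(x)=\mu(x)+\mu(N[x])=2
	\qquad\text{for all }x\in V(D)\,.
\end{equation}
It is positive, it has total weight $w(D)$, and
\begin{equation}\label{eq:sub}
	w(D[U])\ge\mu(U)\qquad\text{for all }U\subseteq V(D)\,.
\end{equation}
\end{lemma}

\begin{proof}
As $D$ is dense, every maximiser $\mu$ in~\eqref{eq:w} is positive. Hence the
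gradient of $Q_D$ vanishes at $\mu$, i.e., all entries of $M_D\mu$ equal $2$,
and $M_D$ is positive semidefinite. In particular,
$w(D)=Q_D(\mu)=\mu(V(D))$. If $M_D\eta=0$ for some $\eta\ne0$, then $Q_D$ would
be constant on the line $\mu+\RR\eta$, and this line would contain a maximiser
with a zero entry. So $M_D$ is positive definite, and $\mu$ is unique.

The principal $2\times2$ minors show that no entry off the diagonal equals $2$.
Therefore $M_D-2I$ is the adjacency matrix of $B(D)$, and~\eqref{eq:KKT}
follows. A vector $\eta$ that alternates between $1$ and $-1$ along an induced
even cycle and vanishes elsewhere would satisfy $\eta^{\mathsf T}M_D\eta=0$.
Finally, \eqref{eq:sub} is Lemma~\ref{lem:basic}\ref{it:test} applied to the
restriction of $\mu$ to $U$.
\end{proof}

We call $\mu$ the {\it optimal weighting} of $D$. The next proof follows the
approach to graphs with least eigenvalue at least $-2$ through root systems,
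which is due to Cameron, Goethals, Seidel, and Shult~\cite{CGSS} (see also Doob
and Cvetkovi\'c~\cite{DC79}). We use the classification of root
lattices~\cite[Chapter~4]{CS}: an integral lattice generated by vectors of
squared length $2$ is an orthogonal direct sum of lattices of types $A_n$,
$D_n$, $E_6$, $E_7$, and $E_8$. Here
$A_n=\{z\in\ZZ^{n+1}\colon \sum_i z_i=0\}$, and for the other four types the
Gram matrix of any basis has determinant $4$, $3$, $2$, and $1$, respectively.

\begin{lemma}\label{lem:class}
For every dense digraph $D$ there are integers $1\le p_i\le q_i$ such that
$w(D)=\sum_i h(p_i,q_i)$ and $D$ contains $\bK_p$, where $p=\sum_ip_i$.
\end{lemma}

\begin{proof}
Let $\mu$ be the optimal weighting. Independent sets of $B(D)$ consist of
doubly joined vertices. So it suffices to show, for each component $C$ of
$B(D)$, that $\mu(C)$ has the form $\sum_ih(p_i,q_i)$ with $p_i\le q_i$ and
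that $C$ has an independent set of size $\sum_ip_i$.

Let $n$ be the number of vertices of $C$. The block $M_C$ of $M_D$ belonging to
$C$ is the Gram matrix of a basis $(r_x)_{x\in C}$ of $\RR^n$, which generates
a root lattice $L$. A vector of squared length~$2$ lies in a single orthogonal
summand of $L$. As $C$ is connected, there is only one summand.

Suppose first that $L$ is $A_n$. Each $r_x$ is then a difference $e_i-e_j$ of
two standard unit vectors. By linear independence, the $n$ pairs $ij$ form a
tree on $n+1$ vertices. Two of the vectors $r_x$ are orthogonal if and only if
their pairs are disjoint, so $C$ is the line graph of this tree.

Otherwise $\det M_C\le4$. By~\eqref{eq:KKT} and Cramer's rule, $\mu(x)$ is a
positive integer multiple of $2/\det M_C$ for every $x\in C$, whence
$\mu(x)\ge\frac12$. Now~\eqref{eq:KKT} shows that $C$ has maximum degree at
most $2$, and that vertices of degree $2$ have weight exactly $\frac12$. If $C$
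is a path, it is again the line graph of a tree. If $C$ is a cycle, then its
length is an odd number $2s+1$. In this case $C$ has an independent set of size
$s$ and
\[
	\mu(C)=s+\tfrac12=h(1,3)+(s-1)h(1,1)\,,
\]
as required.

It remains to treat the line graph $C$ of a tree $T$, whose colour classes have
sizes $p\le q$, say. Define the {\it load} of a vertex of $T$ to be the total
weight of the edges containing it. By~\eqref{eq:KKT}, the loads of adjacent
vertices add up to $2$. So all vertices in the class of size $p$ have the same
load $a$, and all other vertices have load $2-a$. From $pa=\mu(C)=q(2-a)$ we
obtain $\mu(C)=h(p,q)$ and $a\ge2-a$. Each vertex cover of $T$ has total load
at least $\mu(C)=pa$ and hence at least $p$ vertices. By K\H{o}nig's theorem
$T$ has a matching of size $p$, which is an independent set in $C$.
\end{proof}

In particular, $w(D)\in\cS$ for every nonempty digraph $D$. We can now prove
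one half of Theorem~\ref{thm:chi}.

\begin{lemma}\label{lem:nec}
If $\chi(F)=k\ge2$, then $\rho(F)=1-1/w$ for some $w$ as in~\eqref{eq:chi}.
\end{lemma}

\begin{proof}
Subdigraphs of palettes are palettes, so in Theorem~\ref{thm:pal} it suffices to
consider dense ones. A dense digraph with at least $2^{v(F)}$ vertices contains
a tournament of that order, hence a transitive tournament on $v(F)$ vertices,
and hence a copy of $\vec F$. Thus there are only finitely many dense palettes,
and one of them, $D$ say, satisfies $\rho(F)=1-1/w(D)$. Since $\bK_{k-1}$ is a
palette, we have $w(D)\ge k-1$. Since $\vec F\to\bK_k$, the digraph $D$ does
not contain $\bK_k$. It remains to apply Lemma~\ref{lem:class}.
\end{proof}

We close this section with a description of the limit points of $\cS$. Set
$\cS_0=\cS\cup\{0\}$.

\begin{lemma}\label{lem:limits}
Every bounded sequence of distinct elements of $\cS$ has an increasing
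subsequence. The set of accumulation points of $\cS$ is $2+\cS_0\subseteq\cS$.
\end{lemma}

\begin{proof}
Write each term of the sequence as $\sum_ih(p_i,q_i)$ with $p_i\le q_i$. Since
$h(p_i,q_i)\ge p_i$, we may pass to a subsequence along which the number of
summands and all $p_i$ are constant, and each $q_i$ is constant or strictly
increasing. The latter alternative occurs at least once. As $q$ tends to
infinity, $h(p,q)$ increases strictly to $2p=2+(2p-2)h(1,1)$. So our
subsequence increases to a limit in $2+\cS_0$. Conversely, for $s\in\cS_0$ the
numbers $h(1,q)+s$ increase to $2+s$.
\end{proof}

\section{Products}
\label{sec:prod}

The {\it product} $E_1\times\dots\times E_m$ of digraphs has vertex set
$V(E_1)\times\dots\times V(E_m)$, and $(x,y)$ is an arc if
$(x_i,y_i)\in A(E_i)$ for every $i$. It maps homomorphically to each of its
factors. We shall study homomorphisms from products to the following targets.

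\begin{dfn}\label{dfn:terr}
A digraph $D$ is {\it terraced} if its vertex set is partitioned into $p\ge0$
nonempty linearly ordered sets, called {\it chains}, such that the following
conditions hold. The least vertex of a chain is called its {\it foot} and the
greatest one its {\it top}.
\begin{enumerate}[label=\upshape(T\arabic*)]
\item\label{it:T1} For $a$ and $b$ in the same chain, $(a,b)$ is an arc if and
	only if $a<b$.
\item\label{it:T2} If $a$ and $b$ lie in different chains and $a$ is not a top,
	then $(a,b)$ is an arc.
\item\label{it:T3} Every foot is doubly joined to all vertices outside its
	chain.
\end{enumerate}
\end{dfn}

Deleting some of the chains of a terraced digraph leaves a terraced digraph,
and joins of terraced digraphs are terraced. The goal of this section is the
following result.

\begin{prop}\label{prop:prod}
Let $D$ be a terraced digraph with $p$ chains, let $m\ge1$, and let
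$E_1,\dots,E_m$ be digraphs with $w(E_i)>w(D)$ for every $i$. Then
\[
	E_1\times\dots\times E_m\not\to D\,.
\]
Moreover, $\bK_k\times E_1\times\dots\times E_m\not\to D$ for every $k>p$.
\end{prop}

As is customary in work on Hedetniemi's problem (see El-Zahar and
Sauer~\cite{ES85}), we regard a homomorphism $f$ from $E\times P$ to $D$ as a
family of maps
\[
	f_z=f(\,\cdot\,,z)\colon V(E)\to V(D)\,,\qquad z\in V(P)\,.
\]
Our first lemma removes the factor $E$ when each of these maps is sufficiently
concentrated on one chain. For complete $E$ and $D$ it is the familiar device
of choosing a repeated colour. We say that $U\subseteq V(E)$ is
{\it dominating} if for every $y\in V(E)$, including those in $U$, there is
some $x\in U$ with $(x,y)\in A(E)$.

\begin{lemma}\label{lem:elim}
Let $f$ be a homomorphism from $E\times P$ to a terraced digraph $D$, where $E$
is nonempty. Suppose that for every $z\in V(P)$ we are given a chain $H_z$ such
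that $f_z^{-1}(H_z)$ is dominating. Then there is a homomorphism $\phi$ from
$P$ to $D$ with $\phi(z)\in H_z$ for every $z$.
\end{lemma}

\begin{proof}
Let $\phi(z)$ be the greatest $a\in H_z$ for which
$f_z^{-1}(\{a'\in H_z\colon a'\ge a\})$ is dominating. By maximality, and
because the empty set is not dominating, $\phi(z)$ is a value of $f_z$.

Consider an arc $(z,z')$ of $P$ and put $a=\phi(z)$ and $b=\phi(z')$. Choose
$y$ with $f_{z'}(y)=b$. There is an arc $(x,y)$ of $E$ such that $a'=f_z(x)$
lies in $H_z$ and satisfies $a'\ge a$. As $f$ is a homomorphism, $(a',b)$ is an
arc of $D$. If $b\in H_z$, then $a\le a'<b$ and $(a,b)$ is an arc
by~\ref{it:T1}. If $b\notin H_z$ and $a$ is the top of $H_z$, then
$(a,b)=(a',b)$. In the remaining case $(a,b)$ is an arc by~\ref{it:T2}.
\end{proof}

Now let $E$ be dense with optimal weighting $\mu$, and let $D$ be terraced.
By~\eqref{eq:KKT}, a set $U\subseteq V(E)$ with $\mu(U)>2$ is contained in none
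of the sets $N[y]$. So every vertex is doubly joined to a member of $U$, and we
conclude that
\begin{equation}\label{eq:dom}
	\text{\it every set $U\subseteq V(E)$ with $\mu(U)>2$ is dominating.}
\end{equation}
We call a map $g\colon V(E)\to V(D)$ {\it light} if $\mu(g^{-1}(H))\le2$ for
every chain $H$. Two maps $g,g'\colon V(E)\to V(D)$ are {\it compatible} if for
every arc $(x,y)$ of $E$ both $(g(x),g'(y))$ and $(g'(x),g(y))$ are arcs of
$D$. For example, $f_z$ and $f_{z'}$ are compatible whenever $z$ and $z'$ are
doubly joined.

If $g$ and $g'$ are compatible and $x$ and $y$ are doubly joined, then so are
$g(x)$ and $g'(y)$, which therefore lie in different chains. In other words,
compatible maps satisfy
\begin{equation}\label{eq:near}
	(g')^{-1}(H)\subseteq N[x]
	\qquad\text{for every chain $H$ and every $x\in g^{-1}(H)$}\,,
\end{equation}
and the same holds with $g$ and $g'$ interchanged. The following lemma shows
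that two compatible light maps bound $w(E)$ just as a homomorphism would.

\begin{lemma}\label{lem:pair}
Let $E$ be dense and let $D$ be terraced. If there are compatible light maps
$g,g'\colon V(E)\to V(D)$, then $w(E)\le w(D)$.
\end{lemma}

\begin{proof}
For a chain $H$, let $X_H$ be the set of vertices sent into $H$ by both maps,
and let $Y_H$ be the set of vertices sent into $H$ by exactly one of them. Put
$X=\bigcup_HX_H$ and note that each $Y_H$ is disjoint from $X$.
By~\eqref{eq:near} we have
\begin{equation}\label{eq:XY}
	X_H\cup Y_H\subseteq N[x]\qquad\text{for every }x\in X_H\,.
\end{equation}

For $x\in X$ put $\psi(x)=\min\{g(x),g'(x)\}$. We claim that $\psi$ is a
homomorphism from $E[X]$ to $D$. Let $(x,y)$ be an arc with $x\in X_H$ and
$y\in X_{H'}$. If $H=H'$, then $\psi(x)\le g(x)<g'(y)$ and
$\psi(x)\le g'(x)<g(y)$, so that $\psi(x)<\psi(y)$. If $H\ne H'$, then
by~\ref{it:T2} we may assume that $\psi(x)$ is the top of $H$. This forces
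$g(x)=g'(x)=\psi(x)$. Hence there are arcs from $\psi(x)$ to both $g'(y)$ and
$g(y)$, one of which is $\psi(y)$. This proves the claim. Since any two
vertices of $E$ span an arc, $\psi$ is injective.

We now transport $\mu$ along $\psi$ and place half of the weight of each $Y_H$
on the foot of $H$. That is, for $a\in H$ we define
\[
	\tau(a)=
	\begin{cases}
		\mu(\psi^{-1}(a))+\frac12\mu(Y_H) & \text{if $a$ is the foot of $H$,}\\
		\mu(\psi^{-1}(a))                 & \text{otherwise.}
	\end{cases}
\]
Then $\tau(H)$ is the average of $\mu(g^{-1}(H))$ and $\mu((g')^{-1}(H))$, and
so $\tau(V(D))=\mu(V(E))=w(E)$. By Lemma~\ref{lem:basic}\ref{it:test} it
suffices to prove $(M_D\tau)(a)\le2$ for every vertex $a$ with $\tau(a)>0$. Let
$H$ be the chain containing such a vertex $a$.

Suppose first that $a$ is not the foot of $H$, so that $a=\psi(x)$ for some
$x\in X_H$. The entry of $M_D$ between $a$ and the foot of $H$ is $1$, and the
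entries between $a$ and all other feet vanish by~\ref{it:T3}. Using
Lemma~\ref{lem:basic}\ref{it:mono} and $Y_H\subseteq N(x)\smallsetminus X$ we get
\begin{align*}
	(M_D\tau)(a)
	&=\sum_{y\in X}M_D(\psi(x),\psi(y))\,\mu(y)+\tfrac12\mu(Y_H)\\
	&\le\sum_{y\in X\cup Y_H}M_E(x,y)\,\mu(y)
	\le(M_E\mu)(x)=2\,.
\end{align*}

Now let $a$ be the foot of $H$. By~\ref{it:T1} and~\ref{it:T3} we have
\begin{equation}\label{eq:foot}
	(M_D\tau)(a)=\tau(a)+\tau(H)=\mu(\psi^{-1}(a))+\mu(X_H\cup Y_H)\,.
\end{equation}
If $X_H$ is nonempty, choose $x\in X_H$ with $\psi^{-1}(a)\subseteq\{x\}$.
By~\eqref{eq:XY}, the right side of~\eqref{eq:foot} is at most
$\mu(x)+\mu(N[x])=2$.

If $X_H$ is empty, the right side of~\eqref{eq:foot} equals $\mu(U\cup U')$,
where $U=g^{-1}(H)$ and $U'=(g')^{-1}(H)$ are disjoint. When one of these sets
is empty, this is at most $2$ by lightness. Otherwise~\eqref{eq:near} shows
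that $B(E)$ contains all edges between $U$ and $U'$. As $B(E)$ has no induced
$4$-cycle, one of the two sets is a clique of $B(E)$. Any vertex $x$ of that
set satisfies $U\cup U'\subseteq N[x]$, and again $\mu(U\cup U')\le2$.
\end{proof}

It remains to find two compatible light maps. The first will come from an
induction on the number of factors, and the second from an induction on the
number of chains.

\begin{proof}[Proof of Proposition~\ref{prop:prod}]
We prove the first assertion by induction on $p$ and, for fixed $p$, by
induction on $m$. If $p=0$, then $D$ is empty and the product is not.

If $p=1$, then $D$ is a transitive tournament, with $n$ vertices say. A digraph
without directed walks of length $n$ maps to $D$, as one sees by labelling each
vertex with the greatest length of a directed walk ending there. By
Lemma~\ref{lem:basic}\ref{it:mono} no $E_i$ maps to $D$. So every $E_i$ has a
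directed walk of length $n$. Then the product has such a walk as well, whereas
$D$ does not.

The case $m=1$ is covered by Lemma~\ref{lem:basic}\ref{it:mono}. So let
$p,m\ge2$. Two feet span a copy of $\bK_2$, whence $w(D)\ge2$. By passing to
induced subdigraphs we may assume that all $E_i$ are dense. Put $E=E_1$ and
$P=E_2\times\dots\times E_m$, let $\mu$ be the optimal weighting of $E$, and
suppose that $f$ is a homomorphism from $E\times P$ to $D$.

If none of the maps $f_z$ were light, then~\eqref{eq:dom} and
Lemma~\ref{lem:elim} would give $P\to D$, contrary to the induction on $m$. So
there is a vertex $z=(z_2,\dots,z_m)$ of $P$ for which $f_z$ is light. Since
$\mu(V(E))=w(E)>2$, the image of $f_z$ meets at least two chains. Let $D^\circ$
be the terraced digraph obtained from $D$ by deleting all chains which meet
this image. By~\ref{it:T3}, the feet of two deleted chains together with
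$D^\circ$ span the join of $\bK_2$ and $D^\circ$. Consequently,
\[
	w(D^\circ)\le w(D)-2\,.
\]
For $2\le i\le m$ let $E_i^\circ$ be obtained from $E_i$ by deleting $N[z_i]$.
Applying~\eqref{eq:KKT} and~\eqref{eq:sub} to the optimal weighting of $E_i$ we
find
\[
	w(E_i^\circ)\ge w(E_i)-2>w(D^\circ)\,.
\]
Thus the induction on $p$ shows that
$P^\circ=E_2^\circ\times\dots\times E_m^\circ$ does not map to $D^\circ$.

Every vertex $z'$ of $P^\circ$ is doubly joined to $z$ in $P$, so $f_{z'}$ is
compatible with $f_z$. Because of $w(E)>w(D)$, Lemma~\ref{lem:pair} implies
that $f_{z'}$ is not light. Choose a chain $H_{z'}$ with
$\mu(f_{z'}^{-1}(H_{z'}))>2$. If $H_{z'}$ contained a value $f_z(x)$,
then~\eqref{eq:near} would give $f_{z'}^{-1}(H_{z'})\subseteq N[x]$, contrary
to $\mu(N[x])\le2$. Hence $H_{z'}$ is a chain of $D^\circ$. Now~\eqref{eq:dom}
and Lemma~\ref{lem:elim}, applied to the restriction of $f$ to
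$E\times P^\circ$, yield $P^\circ\to D^\circ$. This contradiction completes the
induction.

Finally, let $k>p$. Every map from $V(\bK_k)$ to $V(D)$ sends two vertices into
the same chain, and any two vertices form a dominating set in $\bK_k$. So by
Lemma~\ref{lem:elim} the second assertion follows from the first.
\end{proof}

\section{Constructions}
\label{sec:constr}

We first check that terraced digraphs realise every element of $\cS$, with the
right number of chains.

\begin{lemma}\label{lem:target}
For all integers $1\le p_i\le q_i$, where $1\le i\le t$, there is a terraced
digraph $D$ with $\sum_ip_i$ chains and $w(D)=\sum_ih(p_i,q_i)$.
\end{lemma}

\begin{proof}
By taking joins we reduce to a single pair $p\le q$. For $p=q$ we take $\bK_p$.
Otherwise put $s=q-p$. Partition $[0,1)$ into half-open intervals
$I_1,\dots,I_p$ of length $1/p$, and also into half-open intervals
$J_1,\dots,J_s$ of length $1/s$, numbering both families from left to right.
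Call $(i,j)$ a {\it cell} if $I_i\cap J_j\ne\varnothing$.

The $i$-th chain of $D$ consists of a foot $r_i$ followed by the cells $(i,j)$
in increasing order of $j$. Inside the chains we take the arcs prescribed
by~\ref{it:T1}. Between different chains we take all arcs except those from a
cell $(i,j)$ to a cell $(i',j)$ with $i<i'$. Then~\ref{it:T3} is clear. If
$(i,j)$ and $(i',j)$ are cells with $i<i'$, then $J_j$ contains a point to the
right of $I_i$, so $(i,j)$ is the top of its chain. This proves~\ref{it:T2}.

Consider the bipartite graph with classes $\{u_1,\dots,u_p\}$ and
$\{u_1',\dots,u_p',v_1,\dots,v_s\}$ which has an edge $u_iu_i'$ for every foot
$r_i$ and an edge $u_iv_j$ for every cell $(i,j)$. If $R$ denotes its
vertex-edge incidence matrix, then $M_D=R^{\mathsf T}R$. Hence $Q_D$ is
concave. Define
\[
	\mu(r_i)=\frac{2p}{p+q}
	\qquad\text{and}\qquad
	\mu((i,j))=\frac{2ps}{p+q}\,|I_i\cap J_j|\,,
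\]
where $|\cdot|$ denotes length. The edges at any vertex $u_i$ have total weight
$\frac{2p+2s}{p+q}=\frac{2q}{p+q}$, and the edges at any vertex $u_i'$ or $v_j$
have total weight $\frac{2p}{p+q}$. So all entries of $M_D\mu$ equal~$2$. Thus
$\mu$ is a critical point of $Q_D$, and by concavity
\[
	w(D)=Q_D(\mu)=\mu(V(D))=p\cdot\frac{2q}{p+q}=h(p,q)\,.\qedhere
\]
\end{proof}

Proposition~\ref{prop:prod} concerns finite products only. The following
finiteness property, of a kind familiar from~\cite{BES85}, shows that this is
enough.

\begin{lemma}\label{lem:finite}
For every $w\in\cS$ there is a finite nonempty family $\cE$ of digraphs $E$
with $w(E)>w$ such that every digraph $E'$ with $w(E')>w$ contains a member of
$\cE$.
\end{lemma}

\begin{proof}
Let $\cE$ consist, up to isomorphism, of all digraphs $E$ with $w(E)>w$ and
$w(E-x)\le w$ for every vertex $x$. This family has the required containment
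property, and it is nonempty because $w(\bK_n)=n$. We need to bound the order
of its members.

By Lemma~\ref{lem:limits} there is some $\delta>0$ such that $\cS$ is disjoint
from $(w,w+\delta)$. Every $E\in\cE$ is dense, so Lemma~\ref{lem:class} yields
$w(E)\ge w+\delta$. Let $\mu$ be the optimal weighting of~$E$.
By~\eqref{eq:sub}, every vertex $x$ satisfies
\[
	w(E)-\mu(x)\le w(E-x)\le w\,.
\]
This shows $\mu(x)\ge\delta$. Since~\eqref{eq:KKT} gives $\mu(x)\le1$, it also
shows $\mu(V(E))=w(E)\le w+1$. So $E$ has at most $(w+1)/\delta$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
In view of Lemma~\ref{lem:nec} it remains to construct, for $k$ and $w$ as
in~\eqref{eq:chi}, an ordered graph $F$ with $\chi(F)=k$ and $\rho(F)=1-1/w$.
Lemma~\ref{lem:target} provides a terraced digraph $D$ with fewer than $k$
chains and $w(D)=w$. Take $\cE$ from Lemma~\ref{lem:finite} and set
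\[
	X=\bK_k\times\prod_{E\in\cE}E\,.
\]
This digraph maps to $\bK_k$ and to every digraph $E'$ with $w(E')>w$. By
Proposition~\ref{prop:prod} it does not map to $D$.

To pass to an ordered graph, let $n=v(D)^{v(X)}+1$. Let $F_0$ be the graph on
$\{1,\dots,n\}\times V(X)$ in which, for $i<j$, the vertices $(i,x)$ and
$(j,y)$ are adjacent if and only if $(x,y)\in A(X)$, and which has no further
edges. Order its vertices by their first coordinates, breaking ties
arbitrarily. The second coordinate defines a homomorphism from $\vec F_0$
to~$X$. If there were a homomorphism $\phi$ from $\vec F_0$ to $D$, then by the
choice of $n$ there would be indices $i<j$ with
$\phi(i,\,\cdot\,)=\phi(j,\,\cdot\,)$, and this map would be a homomorphism from
$X$ to $D$. Hence $\vec F_0\not\to D$.

Let $F$ be the disjoint union of $F_0$ and an ordered clique $K_k$ placed after
it. Since $\vec F_0\to\bK_k$, we have $\chi(F)=k$. Since $D$ is a palette for
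$F$, Theorem~\ref{thm:pal} gives $\rho(F)\ge1-1/w$.

Finally, let $E'$ be any digraph with $w(E')>w$. We know that
$\vec F_0\to X\to E'$. Moreover, Tur\'an's theorem and $k-1\le w$ yield
\[
	\rho(K_k)\le1-\frac1{k-1}<\lambda(E')\,,
\]
so that $\vec K_k\to E'$ by Theorem~\ref{thm:pal}. Thus $E'$ is not a palette
for $F$, and a last application of Theorem~\ref{thm:pal} shows
$\rho(F)\le1-1/w$.
\end{proof}

As explained in the introduction, this also proves Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:type}]
The map $w\mapsto1-1/w$ is an increasing homeomorphism from $[1,\infty)$ to
$[0,1)$, and it sends $\cS$ onto the spectrum. By Lemma~\ref{lem:limits} the set
$\cS$ is closed and well-ordered, and its derived set is $2+\cS_0$. Iterating,
we see that for $j\ge1$ its $j$-th derived set is $2j+\cS_0$. All these sets are
nonempty, so the order type of $\cS$ is at least $\omega^\omega$. Every bounded
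part of $\cS$ is disjoint from one of them, so every proper initial segment has
order type less than $\omega^\omega$.
\end{proof}

\section{Concluding remarks}

All values in Theorem~\ref{thm:chi} are attained by ordered graphs of
arbitrarily large girth. Indeed, by the sparse incomparability lemma in the
form given by Feder and Vardi~\cite{FV98}, for all $g$ and $n$ there is a
digraph $Y\to\vec F$ whose underlying graph has girth larger than $g$ and which
maps to the same digraphs on at most $n$ vertices as $\vec F$ does. Being
acyclic, $Y$ comes from an ordered graph $F'$. Every palette for $F'$ is a
palette for $F$, and for large $n$ both $\bK_{k-1}$ and an optimal palette for
$F$ are palettes for $F'$. Hence $F'$ has the same chromatic number and the
same relative Tur\'an density as $F$.

Our graphs $F$ are very large, whereas the values below $\frac12$ are already
attained by paths.

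\begin{prob}
Given $w\in\cS$, estimate the least order of an ordered graph $F$ with
$\rho(F)=1-1/w$. In particular, find a smallest one with $\rho(F)=\frac7{12}$.
\end{prob}

If $F$ has interval chromatic number $m$, i.e., if $m$ is the least number of
independent intervals covering $V(F)$, then $\vec F$ maps to the transitive
tournament on $m$ vertices. As in the proof of Lemma~\ref{lem:nec}, this leaves
only finitely many possibilities for $\rho(F)$.

\begin{prob}
Find the analogue of Theorem~\ref{thm:chi} for the interval chromatic number.
\end{prob}

Lastly, the example of the two tournaments on three vertices shows that
Proposition~\ref{prop:prod} needs some assumption on the target.

\begin{prob}
Which dense digraphs $D$ are palettes of maximum Lagrangian for some ordered
graph?
\end{prob}

\end{document}
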